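\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\xx}{\mathcal{X}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\Th}{\mathrm{T}}
\newcommand{\hT}{\widehat{\mathrm{T}}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\hA}{\widehat{\mathrm{A}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hf}{\widehat{f}_{\tau,N}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{frontmatter}

\title{A counting proof of the convergence of Monte Carlo wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the finite-sample convergence theorem for Monte Carlo wavelets due to De Vito, Kereta, Naumova, Rosasco and Vigogna.
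The original proof combines a perturbation inequality for Lipschitz functions of operators with a concentration theorem for Hilbert--Schmidt operators.
We replace both by one count of repeated indices, as in the birthday problem.
The full bound is recovered, and the Lipschitz hypothesis on the filters is no longer needed.
The same estimate gives the convergence rate on Besov spaces.
\end{abstract}

\end{frontmatter}

\section{Introduction} \label{sec:intro}

Wavelets on a manifold or a graph are often obtained by filtering the spectrum of an operator attached to the domain.
If the domain is seen only through random samples, the operator must be estimated,
and one asks whether the resulting wavelets still resolve signals away from the samples.
De Vito, Kereta, Naumova, Rosasco and Vigogna \cite{DKNRV}, extending \cite{KVNRD},
answered this question for frames generated by a reproducing kernel.
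By their main result \cite[Theorem 7.5]{DKNRV},
a signal of Sobolev regularity $\alpha$ is recovered from $N$ samples at the rate $N^{-\beta/(2(\beta+p))}$, with sub-Gaussian tails.
Here $\beta$ is $\alpha$ capped at the qualification of the filters,
and $p\ge1$ is the growth exponent of their Lipschitz constants.

In this paper we derive the theorem from an elementary observation.
Let $\hA$ be the average of $N$ independent random contractions $\A_1,\dots,\A_N$ with common mean $\A$.
Then $\hA^n$ is the average of all the products $\A_{k_1}\cdots\A_{k_n}$,
and a product with distinct indices has mean exactly $\A^n$.
The error therefore comes from repeated indices, which affect a fraction at most $n^2/N$ of the products.
Counting repetitions in the even moments shows that $\hA^nf-\A^nf$ is of order $n/\sqrt N$, with sub-Gaussian tails.
This is enough, because the residual of a filter at scale $\tau$ is dominated by a mixture of powers whose mean exponent is proportional to $\tau$.
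Apart from functional calculus, the proof uses only the binomial series and the inequalities of Minkowski and Markov.

Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:comparison} discusses earlier proofs and the origin of our ingredients.
The whole proof of the main theorem is in Section \ref{sec:stability}.
Section \ref{sec:Besov} is an application to Besov spaces, and Section \ref{sec:conclusions} concludes.

\section{Preliminaries} \label{sec:prelim}

We work in the setting of \cite{DKNRV}.
Let $\rho$ be a Borel probability measure with full support on a locally compact, second countable space $\xx$.
Let $K\ne0$ be a bounded, continuous, positive semi-definite kernel on $\xx$,
and let $\hh$ be its reproducing kernel Hilbert space, with norm $\|\cdot\|$.
Write $K_x:=K(\cdot,x)$, $\ka:=\sup_x\|K_x\|$ and $(v\otimes v)u:=\langle u,v\rangle v$.
Given independent samples $x_1,\dots,x_N\sim\rho$, the covariance operator and its empirical version are
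\[
 \Th:=\int_\xx K_x\otimes K_x\,d\rho(x),\qquad
 \hT:=\frac1N\sum_{k=1}^N K_{x_k}\otimes K_{x_k}.
\]
These operators, like each $K_x\otimes K_x$, lie between $0$ and $\ka^2\Id$.
Full support makes $\Th$ injective.

\begin{dfn}[spectral functions and qualification]
\emph{Spectral functions} are measurable functions $0\le g_0\le g_1\le\cdots$ on $[0,\infty)$
such that $\la g_j(\la)\to1$ for every $\la\in(0,\ka^2]$.
Their \emph{filters} and \emph{residuals} are
\[
 G_j:=\sqrt{g_j-g_{j-1}}\quad(\text{with } g_{-1}:=0),\qquad r_j(\la):=1-\la g_j(\la).
\]
The family has \emph{qualification} $\nu\in(0,\infty)$ if, for $\beta=\nu$, there is a constant $C_\beta$ such that
\begin{equation} \label{eq:qual}
 \la^\beta r_j(\la)\le C_\beta\,j^{-\beta}\qquad\text{for all }\la\in[0,\ka^2],\ j\ge1.
\end{equation}
It has qualification $\infty$ if \eqref{eq:qual} holds for every $\beta\in(0,\infty)$.
\end{dfn}

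Note that $0\le r_j\le1$ on $[0,\ka^2]$.
Hence a finite qualification $\nu$ gives \eqref{eq:qual} for every $\beta\in(0,\nu]$, with $C_\beta=C_\nu^{\beta/\nu}$,
since $\la^\beta r_j\le(\la^\nu r_j)^{\beta/\nu}$.

\begin{dfn}[Monte Carlo wavelets]
The \emph{Monte Carlo wavelets} are $\hpsi_{j,k}:=G_j(\hT)K_{x_k}$, for $j\ge0$ and $k=1,\dots,N$.
The reconstruction of $f\in\hh$ up to scale $\tau$ is
\[
 \hf:=\sum_{j=0}^\tau\frac1N\sum_{k=1}^N\langle f,\hpsi_{j,k}\rangle\hpsi_{j,k}.
\]
\end{dfn}

As $\hT$ has finite spectrum, $G_j(\hT)$ is bounded and self-adjoint.
The term of scale $j$ in $\hf$ is thus $G_j(\hT)\hT G_j(\hT)f$, and summing over $j$ gives
\begin{equation} \label{eq:residual}
 f-\hf=f-\hT g_\tau(\hT)f=r_\tau(\hT)f.
\end{equation}

\section{Comparison with other proofs} \label{sec:comparison}

The proof in \cite{DKNRV} compares $r_\tau(\hT)$ with $r_\tau(\Th)$ in two steps.
An inequality for Lipschitz functions of operators, whose proof is credited there to Maurer,
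reduces the problem to the Hilbert--Schmidt norm of $\hT-\Th$.
That norm is then bounded by \cite[Theorem 7]{RBD}, which rests on an exponential inequality in Hilbert spaces (see \cite{Pinelis}).
The Lipschitz constant must be estimated for each family of filters.
We keep the standard splitting into approximation and estimation error,
but Lemma \ref{lem:count} does the work of both steps, and no Lipschitz constant appears.

It is known in learning theory that regularity of the filter can be avoided \cite{BPR,BM,GS}.
Those proofs combine concentration of $\hT$ with operator inequalities for fractional powers.
The closest to ours is that of Gupta and Sivananthan \cite{GS},
where the residual is also dominated by that of iterated Tikhonov regularization, and the error is split as in \eqref{eq:split}.
They then treat the integer and fractional parts of the exponent separately, and invoke a concentration bound.
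Power series in $1-\la$ are used to compare powers of operators in \cite{BM}.
Mourtada and Rosasco \cite{MR} avoid concentration by an exchangeability argument, which gives bounds in expectation for ridge regression.

The counting draws on classical ideas: the method of moments,
and the restriction to distinct indices that underlies $U$-statistics \cite{Hoeffding}.
The expansion of $\hA^n$ into products expresses gradient descent as the mean of multi-pass stochastic gradient descent, as in \cite{LR}.
Our contribution is to use a single count in place of both the perturbation and the concentration step.

\section{Stability of Monte Carlo wavelets} \label{sec:stability}

Let the spectral functions have qualification $\nu$, and let $f=\Th^\alpha h$ with $\alpha>0$ and $h\in\hh$.
Put $\beta:=\min\{\alpha,\nu\}$ and fix an integer $\tau\ge1$.
From $0\le r_\tau\le1$ and \eqref{eq:qual} we get $(1+\tau\la)\,r_\tau(\la)^{1/\beta}\le1+C_\beta^{1/\beta}$ on $[0,\ka^2]$, that is,
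\begin{equation} \label{eq:major}
 r_\tau(\la)\le C\,Q(\la),\qquad Q(\la):=(1+\tau\la)^{-\beta},\qquad C:=\big(1+C_\beta^{1/\beta}\big)^\beta.
\end{equation}
By \eqref{eq:residual} and functional calculus for $\hT$,
\begin{equation} \label{eq:split}
 \|f-\hf\|\le C\,\|Q(\hT)f\|\le C\,\Big(\|Q(\Th)f\|+\|Q(\hT)f-Q(\Th)f\|\Big).
\end{equation}
The filters play no further role.

\paragraph{Approximation error}
Since $\la^\alpha Q(\la)\le\la^{\alpha-\beta}\tau^{-\beta}$, the first term in \eqref{eq:split} satisfies
\begin{equation} \label{eq:approx}
 \|Q(\Th)f\|\le\ka^{2(\alpha-\beta)}\tau^{-\beta}\|h\|.
\end{equation}

\paragraph{Estimation error}
The operators $\A_k:=\Id-\ka^{-2}K_{x_k}\otimes K_{x_k}$ are independent contractions.
Their common mean is $\A:=\Id-\ka^{-2}\Th$, and their average is $\hA:=\Id-\ka^{-2}\hT$.

\begin{lem}[birthday bound] \label{lem:count}
For every $f\in\hh$ and all integers $m,n\ge1$,
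\[
 \Big(\E\,\|\hA^nf-\A^nf\|^{2m}\Big)^{1/(2m)}\le4n\sqrt{em/N}\;\|f\|.
\]
\end{lem}

\begin{proof}
Assume $\|f\|=1$.
For $w=(k_1,\dots,k_n)\in\{1,\dots,N\}^n$, let $Y_w:=\A_{k_1}\cdots\A_{k_n}f-\A^nf$.
Then $\|Y_w\|\le2$, and $\E Y_w=0$ if the entries of $w$ are distinct.
Since $\hA^nf-\A^nf=N^{-n}\sum_wY_w$,
\[
 \E\,\|\hA^nf-\A^nf\|^{2m}
 =N^{-2mn}\sum_{w_1,\dots,w_{2m}}\E\prod_{i=1}^m\langle Y_{w_{2i-1}},Y_{w_{2i}}\rangle.
\]
View $w_1,\dots,w_{2m}$ as the rows of an array with $2mn$ entries,
and call an entry \emph{shared} if its value occurs at another position of the array.
If a row $w_i$ has no shared entry, then $Y_{w_i}$ is centered and independent of the other $2m-1$ vectors.
The product is linear or antilinear in $Y_{w_i}$, so its expectation is zero.

Every remaining array has at least $2m$ shared entries.
When the array is read in order, at least $m$ entries repeat an earlier value,
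because a value occurring $c\ge2$ times is repeated $c-1\ge c/2$ times.
Such an array can be built by marking $m$ positions and then filling all positions in order,
with at most $2mn$ choices at a marked position and $N$ choices elsewhere.
Each array contributes at most $4^m$ in absolute value, and $\binom{2mn}{m}\le(2en)^m$.
Therefore
\[
 \E\,\|\hA^nf-\A^nf\|^{2m}
 \le4^m\binom{2mn}{m}\Big(\frac{2mn}{N}\Big)^m
 \le\Big(\frac{16\,e\,m\,n^2}{N}\Big)^m. \qedhere
\]
\end{proof}

\begin{prop} \label{prop:estimation}
Let $Q(\la)=(1+\omega\la)^{-\beta}$, where $\omega,\beta>0$ are arbitrary.
For every $f\in\hh$ and $t>0$, with probability at least $1-2e^{-t}$,
\[
 Z:=\|Q(\hT)f-Q(\Th)f\|\le16\,\beta\ka^2\omega\sqrt{t/N}\;\|f\|.
\]
\end{prop}

\begin{proof}
Put $\sigma:=\ka^2\omega$.
The binomial series $(1+\sigma-\sigma z)^{-\beta}=\sum_{n\ge0}a_nz^n$
has positive coefficients and radius of convergence $1+1/\sigma$.
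Differentiating at $z=1$ gives $\sum_nna_n=\beta\sigma$.
Substituting $\A$ and $\hA$ for $z$ gives $Q(\Th)=\sum_na_n\A^n$ and $Q(\hT)=\sum_na_n\hA^n$.
By Minkowski's inequality and Lemma \ref{lem:count},
\[
 \big(\E Z^{2m}\big)^{1/(2m)}\le\sum_{n\ge1}a_n\,4n\sqrt{em/N}\;\|f\|=4\beta\sigma\sqrt{em/N}\;\|f\|.
\]
By Markov's inequality, $Z$ exceeds $\sqrt e$ times this bound with probability at most $e^{-m}$.
We may assume $t\ge1/2$, since otherwise $1-2e^{-t}<0$.
Take $m=\lceil t\rceil\le2t$ and note that $4e\sqrt2<16$.
\end{proof}

\paragraph{Reconstruction error and convergence}
We obtain \cite[Theorem 7.5]{DKNRV}, with the same dependence on $f$, $\ka$, $t$ and $N$.
The additional hypothesis made there, that $\la\mapsto\la g_\tau(\la)$ has Lipschitz constant $O(\tau^p)$, is omitted.

\begin{thm} \label{thm:main}
Let the spectral functions have qualification $\nu\in(0,\infty]$, and let $f\in\operatorname{range}(\Th^\alpha)$ with $\alpha>0$.
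Put $\beta:=\min\{\alpha,\nu\}$, choose any $p\ge1$, and set
\[
 \tau:=\big\lceil N^{\frac1{2(\beta+p)}}\big\rceil.
\]
For every $t>0$, with probability at least $1-2e^{-t}$,
\[
 \|f-\hf\|\le C\,\|\Th^{-\alpha}f\|\,\Big(\ka^{2(\alpha-\beta)}+32\,\beta\,\ka^{2\alpha+2}\sqrt t\,\Big)\,N^{-\frac{\beta}{2(\beta+p)}},
\]
where $C=(1+C_\beta^{1/\beta})^\beta$.
\end{thm}

\begin{proof}
Let $h=\Th^{-\alpha}f$, so that $\|f\|\le\ka^{2\alpha}\|h\|$.
Inserting \eqref{eq:approx} and Proposition \ref{prop:estimation}, with $\omega=\tau$, into \eqref{eq:split} gives
\[
 \|f-\hf\|\le C\,\|h\|\,\Big(\ka^{2(\alpha-\beta)}\tau^{-\beta}+16\,\beta\,\ka^{2\alpha+2}\,\tau\sqrt{t/N}\Big).
\]
Let $u:=N^{1/(2(\beta+p))}\ge1$, so that $u\le\tau\le2u$.
Then $\tau^{-\beta}\le u^{-\beta}$ and $\tau/\sqrt N\le2u^{1-\beta-p}\le2u^{-\beta}$.
\end{proof}

\begin{rmk}
The choice $p=1$ is always allowed.
Moreover, $r_\tau$ is nonincreasing in $\tau$, so by \eqref{eq:residual} the bound holds on the same event for all larger scales.
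For instance, $\tau=\lceil\sqrt N\rceil$ gives the rate $N^{-\beta/(2\beta+2)}$ without knowledge of $\alpha$.
\end{rmk}

\begin{rmk}
As in the statement in \cite{DKNRV}, the signal is fixed before sampling.
The proof given there yields an event that does not depend on $f$, and the count can do the same.
For $n=1$ it uses only that $Y_1,\dots,Y_N$ are independent, centered vectors of norm at most $2$ in a Hilbert space.
It thus applies to $Y_k=\A_k-\A$ in the Hilbert--Schmidt norm, which dominates the operator norm.
Telescoping gives $\|\hA^n-\A^n\|\le n\|\hA-\A\|$.
Hence Lemma \ref{lem:count} and Proposition \ref{prop:estimation} also hold in operator norm, with the same constants.
\end{rmk}

\section{Convergence in Besov spaces} \label{sec:Besov}

Proposition \ref{prop:estimation} also yields the Besov rate of \cite[Theorem 8.8]{DKNRV},
which is proved there for $q\le2$ and Lipschitz filters by way of a wavelet characterization of the norm and Hardy's inequality.

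\begin{dfn}[Besov spaces]
Let $\mathcal E(f,\omega):=\|\mathbf 1_{[0,1/\omega)}(\Th)f\|$.
For $s>0$ and $q\in[1,\infty]$, the space $\mathcal B^s_q$ consists of the $f\in\hh$ with
\[
 \|f\|_{\mathcal B^s_q}:=\|f\|+\big\|\omega^s\mathcal E(f,\omega)\big\|_{L^q((0,\infty),\,d\omega/\omega)}<\infty.
\]
\end{dfn}

Since $\mathcal E(f,\cdot)$ is nonincreasing, for finite $q$ we have
$(\omega^s\mathcal E(f,\omega))^q\le sq\int_0^\omega(u^s\mathcal E(f,u))^q\,du/u$.
Thus $\mathcal B^s_q$ embeds continuously in $\mathcal B^s_\infty$, and it suffices to treat $q=\infty$.

\begin{thm} \label{thm:Besov}
Suppose that $G_j(\la)=0$ whenever $j\ge1$ and $\la\ge2^{1-j}$.
Let $f\in\mathcal B^s_\infty$, and set $\tau:=\lceil\frac1{2s+2}\log_2N\rceil$.
For every $t>0$, with probability at least $1-2e^{-t}$,
\[
 \|f-\hf\|\le2^{s+1}\|f\|_{\mathcal B^s_\infty}\Big(1+32\,(s+1)\,\ka^2\sqrt t\,\Big)N^{-\frac s{2s+2}}.
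\]
\end{thm}

\begin{proof}
Put $\omega:=2^\tau$ and $Q(\la):=(1+\omega\la)^{-s-1}$.
For $1/\omega\le\la\le\ka^2$ we have $r_\tau(\la)=\la\sum_{j>\tau}G_j(\la)^2=0$.
Hence $r_\tau\le2^{s+1}Q$ on $[0,\ka^2]$, and \eqref{eq:split} holds with $C=2^{s+1}$.
Writing $Q(\la)=(s+1)\int_0^\infty\mathbf 1_{[0,u/\omega)}(\la)(1+u)^{-s-2}\,du$, we get
\[
 \|Q(\Th)f\|
 \le(s+1)\int_0^\infty\frac{\mathcal E(f,\omega/u)}{(1+u)^{s+2}}\,du
 \le\omega^{-s}\|f\|_{\mathcal B^s_\infty}\int_0^\infty\frac{(s+1)\,u^s}{(1+u)^{s+2}}\,du
 =\omega^{-s}\|f\|_{\mathcal B^s_\infty}.
\]
Apply Proposition \ref{prop:estimation} with $\beta=s+1$, and use $N^{1/(2s+2)}\le\omega\le2N^{1/(2s+2)}$.
\end{proof}

\section{Concluding remarks and future directions} \label{sec:conclusions}

Both convergence theorems for Monte Carlo wavelets in the norm of $\hh$ follow from one count,
which uses only that the samples define independent contractions.
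We do not claim that the rates are optimal, and we have not treated the $L^2(\xx;\rho)$ bound of \cite[Corollary 7.6]{DKNRV}.
The count bounds every product containing a repeated index by its worst case.
A finer estimate of these products might give rates that reflect the eigenvalue decay of $\Th$.

\end{document}
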